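\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Szeg\H o--Widom Asymptotics on Jordan Arcs:\\ the Exact Rate and the Reproducing Kernel Problem}
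\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eichinger found the Szeg\H o--Widom asymptotics of the extremal polynomials of a circular arc. Buchecker, Eichinger, Rubin and Wennman recently obtained them for the Chebyshev polynomials of an analytic arc, with an error $O(\log n/n)$. We show that on an analytic arc the error is exponentially small, uniformly on the arc itself and for every extremal point. We determine the exact exponent and prove that no other $C^{1+}$ arc has this property. We also answer Eichinger's question whether the limit of the upper envelope of the polynomials bounded on an arc is the diagonal of a reproducing kernel: this happens only for circular arcs. In contrast, the limit in the Ahlfors problem for polynomials is such a diagonal for every $C^{1+}$ arc.
\end{abstract}

\section{Introduction}

Once the main term in an extremal problem is known, one wants to know how accurate it is and which of its features survive a change of the set. For Chebyshev polynomials on a closed analytic curve, the method of Faber \cite{Fab} gives the main term with an exponentially small error. Arcs are harder. Widom \cite{Wid} expected them to behave like an interval, but the formula of Thiran and Detaille \cite{TD} for the norms on
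\[
A_\alpha=\{e^{i\theta}:\ |\theta|\le\alpha\},\qquad 0<\alpha<\pi,
\]
shows otherwise. Eichinger \cite{Eic} found the locally uniform asymptotics of the polynomials that are bounded by one on $A_\alpha$ and maximal at a point $u_0$ with $|u_0|\ne1$. Weights on $A_\alpha$ are treated in \cite{CERZ}.

For general arcs the main term was conjectured in \cite[Conjecture 3.4]{CSZ} and \cite[Conjecture 1.7]{BEZ}; see also \cite{Alp}. The closest result to ours is due to Buchecker, Eichinger, Rubin and Wennman \cite{BERW}. For an analytic arc and $u_0=\infty$ they prove asymptotics with the error $O(\log n/n)$, in $L^2$ on the arc and locally uniformly off it. Here we obtain:
\begin{itemize}
\item[(i)] uniform asymptotics on the arc for every $u_0$, with the exact exponential rate, and a converse;
\item[(ii)] a description of the arcs for which the limiting extremal values are diagonals of reproducing kernels.
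\end{itemize}

Throughout, $\Gamma$ is a Jordan arc of class $C^{1+}$, that is, the image of $[-1,1]$ under an injective map $\gamma$ whose derivative is H\"older continuous and does not vanish. We call $\Gamma$ \emph{analytic} if $\gamma$ can be chosen holomorphic near $[-1,1]$, and \emph{circular} if $\Gamma$ lies on a circle or a line. Let $\Omega=\overline\C\setminus\Gamma$. Let $b:\Omega\to\D$ be the complex Green's function, the conformal map with $b(u)\sim\capa(\Gamma)/u$ at infinity, and let $\psi=b^{-1}$. Every inner point of $\Gamma$ has two preimages under $\psi$ on $\T$. The involution $\sigma$ of $\T$ that exchanges them is the \emph{welding} of the arc. We identify functions on $\Gamma$ with $\sigma$-invariant functions of $t\in\T$.

Let $\cP_n$ be the space of polynomials of degree at most $n$, and $\|\cdot\|$ the sup-norm on $\Gamma$. Fix $u_0\in\Omega$, and put $a=b(u_0)$ and $\cL(P)=(b^nP)(u_0)$ for $P\in\cP_n$. The extremal polynomial $P_{n,u_0}$ maximizes $|\cL(P)|$ subject to $\|P\|\le1$, and is normalized by $\cL(P_{n,u_0})>0$. Thus $P_{n,\infty}=T_n/\|T_n\|$, where $T_n$ is the Chebyshev polynomial. On $\T$ define
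\[
p_a(t)=\frac{1-|a|^2}{|t-a|^2},\qquad p_a^\sigma=(p_a\circ\sigma)\,|\sigma'|,\qquad \rho=\frac{p_a}{p_a+p_a^\sigma}.
\]
Note that $\rho\circ\sigma=1-\rho$. Let $F=F_a$ be the outer function in $\D$ with $|F|=\rho$ on $\T$ and $F(a)>0$. The main term and the exponent are
\begin{equation}\label{def:S}
S_n=t^{-n}F(t)+\sigma(t)^{-n}F(\sigma(t)),\qquad
\kappa=\limsup_{n\to\infty}\ \min_{P\in\cP_n}\|P-S_n\|^{1/n}.
\end{equation}

\begin{theorem}\label{thm:rate}
Let $\Gamma$ be a $C^{1+}$ arc and $u_0\in\Omega$.
\begin{itemize}
\item[(a)] On the exponential scale, the extremal polynomials are as close to $S_n$ as any polynomials of degree $n$ can be:
\[
\limsup_{n\to\infty}\ \min_{\phi\in\R}\|e^{i\phi}P_{n,u_0}-S_n\|^{1/n}=\kappa .
\]
\item[(b)] We have $\kappa<1$ if and only if $\Gamma$ is analytic.
\item[(c)] If $\Gamma$ is analytic, there are $C$ and $q<1$ such that $\|P_{n,u_0}-S_n\|\le Cq^n$ and
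\[
\bigl|b(u)^nP_{n,u_0}(u)-F(b(u))\bigr|\le C\bigl(q^n+|b(u)|^n\bigr)\qquad\text{for all }u\in\Omega.
\]
\end{itemize}
\end{theorem}

For the Chebyshev polynomials of $A_\alpha$ we find $\kappa=\tan^2(\alpha/4)$; see Corollary \ref{cor}.

Next consider the upper envelope and the extremal value of the Ahlfors problem,
\begin{align*}
L_n(u)&=\sup\{|P(u)|:\ P\in\cP_n,\ \|P\|\le1\},\\
D_n(u)&=\sup\{|P'(u)|:\ P\in\cP_n,\ \|P\|\le1,\ P(u)=0\}.
\end{align*}
By Proposition \ref{prop:limit} the following limits exist:
\[
L(u)=\lim_{n\to\infty}|b(u)|^nL_n(u),\qquad D(u)=\lim_{n\to\infty}|b(u)|^nD_n(u).
\]
A function is the \emph{diagonal of a reproducing kernel} if it equals $k(u,u)$, where $k(u,v)$ is positive semidefinite and holomorphic in $u$ and $\bar v$. Garabedian \cite{Gar} proved that the Ahlfors problem for bounded analytic functions leads to such a diagonal. Eichinger \cite{Eic} observed that $L$ is one for $A_\alpha$, and asked whether this is a general fact.

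\begin{theorem}\label{thm:rigid}
For a $C^{1+}$ arc $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is circular;
\item[(b)] for every $\beta>0$, $L^\beta$ is the diagonal of a reproducing kernel in $\Omega$;
\item[(c)] for some $\beta>0$, $L^\beta$ is the diagonal of a reproducing kernel in some disc contained in $\Omega$.
\end{itemize}
\end{theorem}

Eichinger and Yuditskii \cite{EY} found that $D$ is the diagonal of a reproducing kernel for circular arcs. They left the reason for this as an open problem and conjectured that such kernels appear for general sets. For $D$ the phenomenon is indeed general.

\begin{theorem}\label{thm:ahlfors}
For every $C^{1+}$ arc, $D$ is the diagonal of a reproducing kernel in $\Omega$. So is every positive power of $\Upsilon=D/|b'|=L/(1-|b|^2)$.
\end{theorem}

Several tools come from earlier work. The weighted Faber polynomials of Lemma \ref{lem:faber} are due to Widom \cite[\S11]{Wid}. For $u_0=\infty$, the function $F$, interpolation at the points where $|S_n|=1$, and the use of a dual polynomial vanishing at these points appear in \cite{BERW}. The exact rate rests on two further facts. A symmetry of the analytically continued welding shows that the dual function can be approximated as well as $S_n$, and the resulting duality gap is quadratic in the approximation error.

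\section{Szeg\H o--Widom asymptotics}

Constants $c,C>0$ may depend on $\Gamma$ and $u_0$, but not on $n$. We write $m$ for normalized Lebesgue measure on $\T$ and $\|\cdot\|_2$ for the norm of $L^2(m)$. For $P\in\cP_n$ the function $t^nP=t^nP(\psi(t))$ belongs to $H^\infty$, so $|b^nP|\le\|P\|$ in $\Omega$. We put $\Theta=t/\sigma(t)$, so that
\begin{equation}\label{eq:tS}
t^nS_n=F+\Theta^n\,F\circ\sigma .
\end{equation}
After an affine change of variable, $\gamma(\pm1)=\pm1$. As in \cite{Wid}, we open up the arc by $J(\zeta)=(\zeta+1/\zeta)/2$.

\begin{lemma}\label{lem:weld}
The welding is an orientation reversing $C^{1+}$ diffeomorphism with two fixed points. It is real analytic if and only if $\Gamma$ is analytic. If it is a M\"obius transformation, then $\Gamma$ is circular.
\end{lemma}

\begin{proof}
Let $h$ be a continuous square root of $(1-\gamma(x)^2)/(1-x^2)$. It is H\"older continuous and has no zeros on $[-1,1]$. The Jordan curve $\Sigma=J^{-1}(\Gamma)$ is parametrized by $\zeta(\theta)=\gamma(\cos\theta)+ih(\cos\theta)\sin\theta$, and $\zeta'=i\zeta\gamma'(\cos\theta)/h(\cos\theta)$. Hence $\Sigma$ is of class $C^{1+}$, and it is analytic if $\Gamma$ is. The map $\zeta\mapsto1/\zeta$ exchanges its two sides, and $\psi=J\circ\chi$, where $\chi$ maps $\D$ conformally onto the exterior of $\Sigma$. By Kellogg's theorem \cite[Ch.~II]{GM}, $\chi'$ is H\"older continuous and nonzero up to $\T$. If $\Sigma$ is analytic, $\chi$ is univalent in a larger disc. Since $\chi\circ\sigma=1/\chi$ on $\T$, the regularity of $\sigma$ follows.

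Conversely, if $\sigma$ is analytic, then $1/(\chi\circ\sigma)$ continues $\chi$ across $\T$. Write $\Theta=e^{2i\theta}$, with $\theta=0$ at a fixed point of $\sigma$. This defines an analytic coordinate on $\T$ in which $\sigma$ is $\theta\mapsto-\theta$. So $\psi=\gamma_1(\cos\theta)$ with $\gamma_1$ holomorphic near $[-1,1]$. Moreover $\gamma_1'\neq0$, because $\chi'\ne0$ and the critical points of $J$ are simple. If $\sigma$ is M\"obius, the same continuation makes $\chi$ an automorphism of the sphere. Then $\Sigma$ is a circle and $\Gamma$ is circular.
\end{proof}

Consequently $F$ is H\"older continuous and zero free in $\overline\D$. If $\Gamma$ is analytic, $F$ is holomorphic near $\overline\D$, and $\sigma$-invariant functions holomorphic near $\T$ are holomorphic functions of $z=\psi(t)$ near $\Gamma$.

\begin{lemma}\label{lem:faber}
Let $f$ be holomorphic in $\D$ and H\"older continuous in $\overline\D$. There are $Q_n\in\cP_n$ such that
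\[
\sup_{\D}|Q_n\circ\psi-t^{-n}f|\le C,\qquad \|Q_n-t^{-n}f-\sigma^{-n}f\circ\sigma\|\to0 .
\]
If $\Gamma$ is analytic and $f$ is holomorphic near $\overline\D$, the convergence is exponentially fast.
\end{lemma}

\begin{proof}
Let $R_n(\zeta)$ be the polynomial part of $(t^{-n}f)\circ\chi^{-1}$ at infinity. By Cauchy's formula,
\[
R_n(\chi(w))-w^{-n}f(w)=-\frac1{2\pi i}\oint_\T t^{-n}f(t)\Bigl(\frac1{t-w}+k(t,w)\Bigr)dt,\qquad \tfrac12\le|w|<1,
\]
where $k=\chi'(t)/(\chi(t)-\chi(w))-1/(t-w)=O(|t-w|^{\varepsilon-1})$ for some $\varepsilon>0$. The first term is a shifted tail of the Taylor series of $f$, which tends to zero uniformly. So does the second, by the Riemann--Lebesgue lemma, because the functions $k(\cdot,w)$ form a precompact set in $L^1$. In the analytic case we move the contour to a circle $|t|=r>1$ and get $O(r^{-n})$. By the maximum principle these bounds hold in $\overline\D$, and $R_n$ is bounded inside $\Sigma$ uniformly in $n$. Now define $Q_n(J(\zeta))=R_n(\zeta)+R_n(1/\zeta)$.
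\end{proof}

We first identify the limits. The next lemma is an asymptotic form of Visser's inequality, which bounds the sum of the moduli of the two extreme coefficients of a polynomial by its sup-norm on $\T$.

\begin{lemma}\label{lem:visser}
Let $P_n\in\cP_n$ and $\|P_n\|\le1$. If $t^nP_n\to f$ locally uniformly in $\D$ along a subsequence, then $|f|+|f\circ\sigma|\le1$ almost everywhere on $\T$.
\end{lemma}

\begin{proof}
Let $\mu\ll m$ be a finite positive $\sigma$-invariant measure, and choose a unimodular function $v$ with $vf=|f|$. Put $U=t^nv$, $V=U/(U\circ\sigma)$ and $c_k=\int P_nUV^kd\mu$. The substitution $t\mapsto\sigma(t)$ gives $c_{-k-1}=c_k$, and weak-$*$ convergence gives $c_0\to\int|f|\,d\mu$.

By Lemma \ref{lem:faber} for the constant $1$, we have $\sigma^{-N}=g_N+o(1)$ uniformly on $\T$, with $g_N$ bounded in $H^\infty$. Also $\int t^Ngh\,dm\to0$ for fixed $h\in L^1$, uniformly for $g$ in a bounded subset of $H^\infty$. Since $V^k=t^{kn}\sigma^{-kn}(v/v\circ\sigma)^k$, it follows that $c_k\to0$ and $\int V^kd\mu\to0$ for each $k\ge1$.

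For $0<r<1$ the Poisson kernel $\sum_{k\in\mathbb Z}r^{|k|}V^k$ is positive, so
\[
\Bigl|\sum_k r^{|k|}c_k\Bigr|\le\sum_k r^{|k|}\int V^kd\mu .
\]
In the limit, $(1+r)\int|f|\,d\mu\le\mu(\T)$. Letting $r\to1$ gives $\int(|f|+|f\circ\sigma|)\,d\mu\le\mu(\T)$, and $\mu$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:limit}
We have $L(u_0)=F_a(a)$ and, for finite $u_0$, $D(u_0)=|b'(u_0)|L(u_0)/(1-|a|^2)$.
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma \ref{lem:visser}. The measure $d\mu=(p_a+p_a^\sigma)dm$ is invariant and has mass $2$. Hence $\int|f/F|\,p_a\,dm=\int|f|\,d\mu\le1$, and therefore $|f(a)|\le F(a)$. If $f(a)=0$, division by $B(t)=(t-a)/(1-\bar at)$ gives $|f'(a)|\le F(a)/(1-|a|^2)$. By Montel's theorem this proves both upper bounds.

For the lower bounds apply Lemma \ref{lem:faber} to $F$ and to $BF$. The resulting polynomials have norm at most $1+o(1)$, and their products with $t^n$ tend to $F$ and $BF$ locally uniformly. Subtracting an $o(1)$ multiple of the first from the second makes the second vanish at $u_0$.
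\end{proof}

We turn to the rate. From now on $\eta_n$ denotes a positive quantity, not the same at each occurrence, with $\limsup\eta_n^{1/n}\le\kappa$. It absorbs factors $e^{o(n)}$.

\begin{lemma}\label{lem:approx}
Let $\Gamma$ be analytic, and let $G_n$ be holomorphic and bounded by $C^n$ in a fixed neighborhood of $\Gamma$. Then
\begin{itemize}
\item[(a)] $\limsup(\|G_n\|+\|G_n'\|)^{1/n}\le\limsup\|G_n\|_2^{1/n}$;
\item[(b)] there are $Q_n\in\cP_n$ with
\[
\limsup(\|G_n-Q_n\|+\|G_n'-Q_n'\|)^{1/n}\le\limsup\dist_{L^2}(t^nG_n,H^2)^{1/n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $j$th Laurent coefficient of $G_n\circ\psi$ is bounded by $\|G_n\|_2$ and by $C^ne^{-c|j|}$, hence by $\|G_n\|_2^{1-\varepsilon}C^{\varepsilon n}e^{-\varepsilon c|j|}$. Thus $|G_n|\le C_\varepsilon\|G_n\|_2^{1-\varepsilon}C^{\varepsilon n}$ in a neighborhood of $\Gamma$ that depends only on $\varepsilon$. Apply Cauchy's estimate and let $\varepsilon\to0$.

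(b) Regard $G_n$ as a function of $\zeta\in\Sigma$. Let $\Pi$ be the Cauchy projection onto the functions holomorphic inside $\Sigma$; it is bounded on $L^2(\Sigma)$. As $G_n(\zeta)=G_n(1/\zeta)$, uniqueness of the Cauchy decomposition gives
\[
G_n(\zeta)=(\Pi G_n)(\zeta)+(\Pi G_n)(1/\zeta)-(\Pi G_n)(0).
\]
Write $t^nG_n=h+e$ with $h\in H^2$ and $e\perp H^2$. Then $R=\Pi(t^{-n}h)$ is a polynomial in $\zeta$ of degree at most $n$, and $\|\Pi G_n-R\|_2\le C\|e\|_2$. So $Q_n(J(\zeta))=R(\zeta)+R(1/\zeta)-R(0)$ satisfies $\|G_n-Q_n\|_2\le C\|e\|_2$. Since $\|t^nQ_n\|_2\le C^n$, the $Q_n$ grow at most exponentially inside the level curve $|b|=1/2$, and (a) applies to $G_n-Q_n$.
\end{proof}

For a function or a $1$-form $\nu$ on $\T$ put $\tilde\nu=\overline{\sigma^*\nu}$, and let $s=\tilde t=1/\sigma(t)$. Then $\Theta=ts$ and $\tilde F=\overline{F(\bar s)}$. The forms
\[
\omega=p_a\frac{dt}t=\frac{(1-|a|^2)\,dt}{(t-a)(1-\bar at)},\qquad
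\tilde\omega=p_a^\sigma\frac{dt}{t}=\frac{(1-|a|^2)\,ds}{(s-\bar a)(1-as)}
\]
satisfy $\sigma^*\omega=-\tilde\omega$, and
\begin{equation}\label{eq:rho}
\rho=\frac{\omega}{\omega+\tilde\omega},\qquad F\circ\sigma=\frac{(1-\rho)^2}{\tilde F}.
\end{equation}
Let $\mathcal O$ be the algebra of functions $\varphi(t,s)$ holomorphic in $\D^2$ and continuous in its closure. Note that $\tilde F^{\pm1}\in\mathcal O$.

\begin{lemma}\label{lem:key}
Suppose that $\kappa<1$. Then $\Gamma$ is analytic, and for each $\varphi\in\mathcal O$
\begin{equation}\label{eq:key}
\dist_{L^2}\bigl(\Theta^n\varphi(t,s)\rho(1-\rho),\,H^2\bigr)\le\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
The map $\Theta$ is a two-sheeted $C^1$ covering of $\T$. Let $t_1(\xi),t_2(\xi)$ be the preimages of $\xi$. The trace of a continuous form $\nu=f\,dt$ is $\Tr\nu=\sum_jf(t_j)t_j'$, so that $\oint\Theta^n\nu=\oint\xi^n\Tr\nu\,d\xi$. Put $\bA=\{\kappa<|\xi|<1\}$. We say that a function on $\T$ \emph{extends} if it has a continuous extension to $\bA\cup\T$ that is holomorphic in $\bA$.

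\emph{Step 1: continuation of the welding.} Let $m_k=\Tr(t^kF\circ\sigma\,dt)$ for $k\ge0$. By \eqref{eq:tS}, for every $P\in\cP_n$,
\[
\oint\xi^nm_k\,d\xi=\oint t^{k+n}(S_n-P)\,dt .
\]
So the Fourier coefficient of $m_k$ with index $-n-1$ is at most $\eta_n$ in modulus, uniformly in $k$. The $m_k$ are also uniformly bounded on $\T$. Hence they extend, and they are locally bounded in $\bA$ uniformly in $k$.

We now use Prony's method. On $\T$ we have $m_k=g_1t_1^k+g_2t_2^k$ with $g_1g_2\ne0$ and $t_1\ne t_2$. Thus $\Delta=m_0m_2-m_1^2=g_1g_2(t_1-t_2)^2\ne0$, and
\[
e_1:=t_1+t_2=\frac{m_0m_3-m_1m_2}{\Delta},\qquad e_2:=t_1t_2=\frac{m_1m_3-m_2^2}{\Delta}.
\]
These formulas continue $e_1,e_2$ meromorphically to $\bA$, and the recurrence $m_{k+2}=e_1m_{k+1}-e_2m_k$ persists. Where $\Delta\ne0$, the bounded sequence $(m_k)$ satisfies no shorter recurrence. Therefore both roots of $t^2-e_1t+e_2$ lie in $\overline\D$. So $e_1,e_2$ are bounded, and they extend.

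On $\T$ we have $|e_2|=1$ and $e_1=e_2\bar e_1$, so both functions continue across $\T$ by reflection. Hence $t_1,t_2$ are analytic on $\T$, and so are $\Theta$ and $\sigma$. By Lemma \ref{lem:weld}, $\Gamma$ is analytic.

Let $X$ be the two-sheeted, possibly disconnected, Riemann surface over $\bA$ on which the root $t$ is single valued, and put $s=\xi/t$ on $X$. Each component of $X$ reaches $\T$. So $t$ and $s$ are nonconstant on it, and $|t|<1$. Since $\Theta\circ\sigma=\overline\Theta$, for $\xi\in\T$ the two values of $s$ over $\xi$ are the conjugates of the two values of $t$ over $\bar\xi$. The corresponding identities between symmetric functions persist in $\bA$. Thus also $|s|<1$ on $X$.

\emph{Step 2: regular forms.} Call $\nu$ \emph{regular} if $\Tr\nu$ and $\Tr(t\nu)$ extend. For $\varphi\in\mathcal O$, let $c_0(\xi)+c_1(\xi)t$ be the Hermite interpolant of $t\mapsto\varphi(t,\xi/t)$ at the two roots. The coefficients $c_0,c_1$ extend, and
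\begin{equation}\label{eq:interp}
\Tr(\varphi\nu)=c_0\Tr\nu+c_1\Tr(t\nu).
\end{equation}
So the regular forms are a module over $\mathcal O$. On a circle $|\xi|=r$ in $\bA$, the coefficients $c_0,c_1$ are bounded by $C_r$ times the maximum of $|\varphi|$ on a compact subset of $\D^2$ depending only on $r$. Moving the contour to this circle, we get for regular $\nu$ and all polynomials $h(t)$
\begin{equation}\label{eq:reg}
\Bigl|\oint\Theta^nh\,\nu\Bigr|\le C_{r,\nu}\,r^n\|h\|_2,\qquad \kappa<r<1 .
\end{equation}
Finally, $\tilde\nu$ is regular together with $\nu$, because $\Tr\tilde\nu(\xi)=\overline{\Tr\nu(\bar\xi)}$ and $t\tilde\nu=\widetilde{s\nu}$.

\emph{Step 3: the symmetry.} The form $F\circ\sigma\,dt$ is regular by Step 1. By \eqref{eq:rho}, so is $(1-\rho)^2dt$, and hence so is its image $\rho^2ds$ under $\nu\mapsto\tilde\nu$. Consider
\[
\nu_*=\rho(1-\rho)\,dt=\frac{(t-a)(1-\bar at)}{(s-\bar a)(1-as)}\,\rho^2ds .
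\]
By \eqref{eq:rho} this form is meromorphic on $X$, and we have shown that $(s-\bar a)\nu_*$ is regular.

At a point of $X$ where $s=\bar a$, the form $\tilde\omega$ has a simple pole with positive residue, while $\omega$ has at most a simple pole with positive residue. So $\rho$ and $\nu_*$ are holomorphic there. Now fix $\xi_0\in\bA$.
\begin{itemize}
\item If no point over $\xi_0$ has $s=\bar a$, apply \eqref{eq:interp} near $\xi_0$ to $(s-\bar a)\nu_*$, with the multipliers $1/(s-\bar a)$ and $t/(s-\bar a)$.
\item If all points over $\xi_0$ have $s=\bar a$, then $\nu_*$ is holomorphic at each of them.
\item Otherwise the two roots are distinct. Then the regular form $(s-\bar a)\nu_*$ is holomorphic on both sheets, and so is $\nu_*$.
\end{itemize}
In every case the traces of $\nu_*$ and $t\nu_*$ are holomorphic at $\xi_0$. Thus $\nu_*$ is regular, and \eqref{eq:key} follows by duality from \eqref{eq:reg} for $\nu=\varphi\nu_*$.
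\end{proof}

Assume now that $\kappa<1$, and define the unimodular functions
\[
U_n=t^n\rho/F,\qquad V_n=U_n/(U_n\circ\sigma)=\Theta^nV_0 .
\]
Then $S_n=\overline U_n(\rho+(1-\rho)V_n)$, so that
\begin{equation}\label{eq:modS}
|S_n|^2=1-\rho(1-\rho)|1-V_n|^2 .
\end{equation}
The function $V_0$ is analytic with winding number zero. For large $n$ the argument of $V_n$ therefore increases at a speed comparable to $n$, and $V_n=1$ has exactly $2n$ solutions on $\T$, with gaps comparable to $1/n$. This set is $\sigma$-invariant and contains both fixed points. Its image consists of $n+1$ points $z_0,\dots,z_n\in\Gamma$, the \emph{nodes}. They satisfy $|z_j-z_k|\ge cn^{-2}$ for $j\neq k$, since $|\psi(t)-\psi(t')|\asymp|t-t'|\,|t-\sigma(t')|$. At the nodes $S_n=\overline U_n$. Let $\ell_k\in\cP_n$ be the Lagrange basis, $\ell_k(z_j)=\delta_{jk}$.

\begin{lemma}\label{lem:lagrange}
There are numbers $c_n\to F(a)$ and positive numbers $\lambda_k\asymp1/n$ such that, uniformly in $k$,
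\[
\|\ell_k\|\le e^{o(n)},\qquad S_n(z_k)\,\cL(\ell_k)=c_n\lambda_k\bigl(1+O(\eta_n)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(z)=z-u_0$ if $u_0$ is finite, and $\Lambda=1$ otherwise. The function $E=t\,d\psi/(\Lambda\omega)$ is holomorphic near $\overline\D$. We have $E(a)=a$ for finite $u_0$, and $E(0)=-\capa(\Gamma)$ for $u_0=\infty$. Define the dual function
\begin{equation}\label{eq:dual}
S_n^*=t^{-n-1}FE+(t^{-n-1}FE)\circ\sigma=\frac{d\psi}{\Lambda\,(\omega+\tilde\omega)}\,\overline U_n\,(1-V_n).
\end{equation}
The second expression follows from \eqref{eq:rho} and $\sigma^*\omega=-\tilde\omega$. These also give
\begin{equation}\label{eq:tdual}
t^{n+1}S_n^*=FE-\Theta^n\frac E{\tilde F}\,\rho(1-\rho).
\end{equation}
By Lemmas \ref{lem:key} and \ref{lem:approx}(b), there is $R_n\in\cP_{n+1}$ with
\[
\|R_n-S_n^*\|+\|R_n'-S_n^{*\prime}\|\le\eta_n .
\]

By \eqref{eq:dual}, $S_n^*$ vanishes at the nodes. Differentiating with respect to $z=\psi(t)$, we obtain
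\begin{equation}\label{eq:phase}
\Lambda(z_k)S_n^{*\prime}(z_k)=-\frac{S_n(z_k)}{\lambda_k},\qquad
\frac1{\lambda_k}=\frac{\epsilon_k}{p_a+p_a^\sigma}\,\frac{d\arg V_n}{d\arg t}\asymp n .
\end{equation}
Here $\epsilon_k=1$ at the inner nodes, and $\epsilon_k=2$ at the endpoints, where $\psi$ has a simple critical point. The essential point is that $\lambda_k$ is exactly real.

Consider the polynomials
\[
\hat\ell_k(z)=\frac{R_n(z)-R_n(z_k)}{(z-z_k)R_n'(z_k)}\in\cP_n .
\]
Lemma \ref{lem:approx}(a) gives $\|R_n'\|\le e^{o(n)}$, so $\|\hat\ell_k\|\le e^{o(n)}$. Moreover $\hat\ell_k(z_j)=\delta_{jk}+O(\eta_n)$. Inverting this matrix, we find $\|\ell_k-\hat\ell_k\|\le\eta_n$, and hence $\cL(\ell_k)=\cL(\hat\ell_k)+O(\eta_n)$.

Put $c_n=(b^{n+1}R_n)(u_0)/E(a)$. By \eqref{eq:tdual} and the Riemann--Lebesgue lemma,
\[
c_nE(a)=\int t^{n+1}R_n\,p_a\,dm\to F(a)E(a).
\]
For finite and for infinite $u_0$ alike, $\cL(\hat\ell_k)=-c_n/(\Lambda(z_k)R_n'(z_k))+O(\eta_n)$. Together with \eqref{eq:phase} this proves the lemma.
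\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Part (b) follows from Lemma \ref{lem:faber} with $f=F$ and from Lemma \ref{lem:key}. In (a) the inequality $\ge$ is trivial. Since $\|S_n\|\le1$, so is the inequality $\le$ when $\kappa=1$. Let $\kappa<1$.

Put $Q_n=\sum_kS_n(z_k)\ell_k$. Interpolation reproduces the polynomial of best approximation and has norm $e^{o(n)}$, so $\|Q_n-S_n\|\le\eta_n$. By Lemma \ref{lem:approx}(a) the same bound holds for the derivative. Let $d$ be the distance from $t\in\T$ to the set $\{V_n=1\}$. Since $Q_n-S_n$ vanishes on this set, \eqref{eq:modS} gives
\[
|Q_n|\le1-cd^2+\eta_nd\le1+\eta_n^2 .
\]
Let $M_n=\sum_k|\cL(\ell_k)|$. By Lemma \ref{lem:lagrange}, all terms of $\cL(Q_n)=\sum_kS_n(z_k)\cL(\ell_k)$ have argument $\arg c_n+O(\eta_n)$. Thus $|\cL(Q_n)|\ge(1-\eta_n^2)M_n$. Comparing $P=P_{n,u_0}$ with $Q_n/\|Q_n\|$, we get
\[
\cL(P)\ge(1-\eta_n^2)M_n .
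\]
The numbers $v_k=P(z_k)\cL(\ell_k)/|\cL(\ell_k)|$ lie in $\overline\D$. Therefore
\[
\sum_k|\cL(\ell_k)|\,|1-v_k|^2\le2\sum_k|\cL(\ell_k)|(1-\Re v_k)=2\bigl(M_n-\cL(P)\bigr)\le\eta_n^2M_n .
\]
As $|\cL(\ell_k)|\ge cM_n/n$, we conclude that $|1-v_k|\le\eta_n$. With $\phi_n=\arg c_n$, this says that $e^{i\phi_n}P(z_k)=S_n(z_k)+O(\eta_n)$. Interpolating, we obtain $\|e^{i\phi_n}P-Q_n\|\le\eta_n$, which proves (a).

For (c), let $Q_n$ now be the polynomials of Lemma \ref{lem:faber} for $f=F$. By (a), $\|e^{i\phi_n}P-Q_n\|\le Cq^n$ for some $q<1$. Hence $|e^{i\phi_n}b^nP-F\circ b|\le C(q^n+|b|^n)$ in $\Omega$. Both $b^nP$ and $F\circ b$ are positive at $u_0$, so $|e^{i\phi_n}-1|\le C(q^n+|a|^n)$. After increasing $q$ we may drop the phase.
\end{proof}

\begin{corollary}\label{cor}
If $\Gamma$ is analytic, then $\|T_n\|=\capa(\Gamma)^n\bigl(1/L(\infty)+O(q^n)\bigr)$ for some $q<1$. For $\Gamma=A_\alpha$ put $r=\bigl|(u_0e^{i\alpha}-1)/(u_0-e^{i\alpha})\bigr|^{1/2}$. Then $\kappa=0$ if $|u_0|=1$, and otherwise
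\[
\kappa=\left|\frac{r-e^{i\alpha/2}}{r+e^{-i\alpha/2}}\right|^2 .
\]
In particular, $\kappa=\tan^2(\alpha/4)$ for $u_0=\infty$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:rate}(c) at $u=u_0=\infty$. For $A_\alpha$, the function $w=i\bigl((ue^{i\alpha}-1)/(u-e^{i\alpha})\bigr)^{1/2}$ maps $\Omega$ onto the upper half-plane $\C_+$, with $\infty\mapsto ie^{i\alpha/2}$. The welding becomes $w\mapsto-w$. If $w_0=w(u_0)$, then $|w_0|=r$ and, up to a unimodular factor,
\begin{equation}\label{eq:circ}
F=\frac12\Bigl(\frac{w+w_0}{w+i|w_0|}\Bigr)^2 ,
\end{equation}
as one checks by comparing moduli on $\R$. This is the limit function of \cite{Eic}.

By Lemma \ref{lem:approx}(b), $\kappa=\limsup\dist_{L^2}(\Theta^nF\circ\sigma,H^2)^{1/n}$, and here $\Theta$ is a Blaschke product. If $|u_0|=1$, then $w_0=ir$ and $F$ is constant. Otherwise $F\circ\sigma$ has exactly one pole $t_*$ in $\overline\D$, corresponding to $w=ir$, and $\sigma(t_*)=1/\bar t_*$. Hence $\kappa=|\Theta(t_*)|=|t_*|^2$, and $|t_*|$ is the pseudohyperbolic distance between $ir$ and $ie^{i\alpha/2}$.
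\end{proof}

\section{Boundary Rigidity and Reproducing Kernels}

By Proposition \ref{prop:limit},
\begin{equation}\label{eq:L}
\log L(u_0)=-\int_\T p_a\log\bigl(1+p_a^\sigma/p_a\bigr)\,dm .
\end{equation}
This formula is invariant under M\"obius changes of the uniformizing variable. For Theorem \ref{thm:rigid} we map $\Omega$ onto $\C_+$ so that the endpoints of $\Gamma$ go to $0$ and $\infty$. Then $\sigma$ is a decreasing $C^1$ involution of $\R$ with $\sigma(0)=0$, and $\sigma(t)/t$ and $\sigma'(t)$ tend to $-1$ at infinity. For $w,v\in\C_+$ put
\[
p(t)=\frac1{2\pi i}\Bigl(\frac1{t-w}-\frac1{t-\bar v}\Bigr),\qquad
Z(t)=|\sigma'(t)|\,\frac{(t-w)(t-\bar v)}{(\sigma(t)-w)(\sigma(t)-\bar v)} .
\]
The principal arguments of $(t-w)/(\sigma(t)-w)$ and $(t-\bar v)/(\sigma(t)-\bar v)$ have opposite signs and modulus less than $\pi$. So $Z(t)\notin(-\infty,0]$, and $Z(t)\to1$ at infinity. Therefore
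\[
K(w,v)=\exp\Bigl(-\int_\R p(t)\Log(1+Z(t))\,dt\Bigr)
\]
is holomorphic in $w$ and $\bar v$. It satisfies $K(v,w)=\overline{K(w,v)}$, and $K(w,w)=L$ by \eqref{eq:L}.

\begin{lemma}\label{lem:boundary}
Every $\xi_0>0$ has a neighborhood $I\subset\R$ such that for $\xi_1,\xi_2\in I$
\begin{equation}\label{eq:cross}
\lim_{\varepsilon\downarrow0}|K(\xi_1+i\varepsilon,\xi_2+i\varepsilon)|^2=
\frac{(\xi_1-\sigma(\xi_1))(\xi_2-\sigma(\xi_2))}{(\xi_1-\sigma(\xi_2))(\xi_2-\sigma(\xi_1))} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\xi_1\le\xi_2$. On $t\ge0$ the function $Z$ converges uniformly to a bounded real function, which is at least $-1/2$ if $I$ is short. There $pZ=O(1/(1+t^2))$ uniformly in $\varepsilon$, and $pZ$ has a purely imaginary limit. Writing the integrand as $pZ\cdot\Log(1+Z)/Z$, we see that this half-line contributes nothing to the limit of $\log|K|$.

On $t<0$ we have $p=O(1/(1+t^2))$, again with a purely imaginary limit. Since $Z(\sigma(t))=1/Z(t)$,
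\[
\Log(1+Z(t))=\Log(1+Z(\sigma(t)))+\log|Z(t)|+i\arg Z(t).
\]
The first term is bounded and has a real limit. The second is real and has at most logarithmic singularities, uniformly in $\varepsilon$. The argument $\arg Z(t)$ tends to $-\pi$ if $\xi_1<\sigma(t)<\xi_2$, and to $0$ for almost all other $t<0$. By dominated convergence,
\[
\log|K|\to\frac12\int_{\sigma(\xi_2)}^{\sigma(\xi_1)}\Bigl(\frac1{t-\xi_1}-\frac1{t-\xi_2}\Bigr)dt ,
\]
which is \eqref{eq:cross}.
\end{proof}

Fix $\beta>0$, and consider on $\D^2$ the kernel
\[
N\bigl((x,y),(x_*,y_*)\bigr)=(1-x\bar y_*)^{-\beta}(1-y\bar x_*)^{-\beta}.
\]
In the next proof we renormalize within a compact family, as in the theory of linearly invariant families of analytic functions.

\begin{lemma}\label{lem:rigid}
Let $\cE\subset\D^2$ be a $C^1$ curve through the origin with tangent vector $(1,1)$ there. If $N$ is positive semidefinite on $\cE$, then $x=y$ on $\cE$ near the origin.
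\end{lemma}

\begin{proof}
\emph{Step 1: a uniform continuation.} Put $z=(x+y)/2$ and $d=(x-y)/2$. Write $(1-x)^{-\beta}=\sum c_jx^j$, so that $c_j>0$, $c_0=1$ and $c_1=\beta$. Define the $\ell^2$-valued holomorphic maps
\[
v_\pm(x,y)=\Bigl(\tfrac12\sqrt{c_jc_k}\,(x^jy^k\pm x^ky^j)\Bigr)_{j,k\ge0}.
\]
Then $N=\langle v_+,v_+\rangle-\langle v_-,v_-\rangle$, the two entries being evaluated at the two points. So $N$ is positive semidefinite on a set if and only if $v_-=Tv_+$ on this set for some contraction $T$.

Suppose that this holds on a set containing the origin. The $(1,0)$ entry of the relation reads $d=G(z,d)$. Here $G$ is holomorphic for $|z|,|d|<1/2$, even in $d$, zero at the origin, and locally bounded in terms of $\beta$ alone. Hence $|G|\le C(|z|+|d|^2)$ for $|z|,|d|\le1/8$, with $C=C(\beta)\ge2$. Put $r_2=1/(4C)$ and $r_1=r_2/(4C)$. By Rouch\'e's theorem, for $|z|<r_1$ the equation has exactly one solution $d=d(z)$ with $|d|<r_2$, and this solution is holomorphic in $z$. Near the origin the set lies on the graph of $d$. If the origin is not an isolated point of the set, then $v_-=Tv_+$ on the whole graph, by the identity theorem.

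Let $\cF$ be the family of holomorphic functions $d$ on $|z|<r_1$ such that $|d|\le r_2$, $d(0)=0$, $d'(0)=i\tau(d)$ is purely imaginary, and $N$ is positive semidefinite on the graph of $d$. By Montel's theorem, $\cF$ is compact. We have proved the following statement.
\begin{itemize}
\item[$(*)$] Let $N$ be positive semidefinite on a real or complex curve through the origin with tangent $(1+i\tau,1-i\tau)$, $\tau\in\R$. Then near the origin the curve lies on the graph of some $d\in\cF$ with $\tau(d)=\tau$.
\end{itemize}
It remains to show that $\cF=\{0\}$.

\emph{Step 2: a maximum principle.} For $d\in\cF$ put $x=z+d(z)$, $y=z-d(z)$ and, for small $z$,
\[
\vartheta(z)=\arg\frac{x'\,\overline{y'}}{(1-x\bar y)^2}\in(-\pi,\pi).
\]
Since $\partial\bar\partial\log(1-x\bar y)=-x'\overline{y'}/(1-x\bar y)^2$, we have
\begin{equation}\label{eq:theta}
\vartheta(0)=2\arctan\tau(d),\qquad \partial\bar\partial\vartheta(0)=2\Im(1+i\tau(d))^2=4\tau(d).
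\end{equation}
Let $(x_1,y_1)$ be the point of the graph over a small $z_1$. For $c>0$ set
\[
\hat x=c\,\frac{x-x_1}{1-x\bar y_1},\qquad \hat y=\frac1c\,\frac{y-y_1}{1-y\bar x_1}.
\]
For any two points,
\[
1-\hat x\,\overline{\hat y_*}=\frac{(1-x\bar y_*)(1-x_1\bar y_1)}{(1-x\bar y_1)(1-x_1\bar y_*)} .
\]
So this change of variables multiplies $N$ by a factor of the form $h(x,y)\overline{h(x_*,y_*)}$, and $N$ is positive semidefinite on the new curve near the origin. At $z_1$ we have $\hat x'\,\overline{\hat y'}=x'\overline{y'}/(1-x_1\bar y_1)^2$. Choosing $c$ so that $|\hat x'|=|\hat y'|$ there, we obtain from $(*)$ a function $\hat d\in\cF$ with $2\arctan\tau(\hat d)=\vartheta(z_1)$.

If $d$ maximizes $\tau$ on $\cF$, then $\vartheta$ therefore has a local maximum at $0$, and \eqref{eq:theta} gives $\tau(d)\le0$. In the same way the minimum of $\tau$ is nonnegative. Hence $\tau=0$ on $\cF$, and so $\vartheta=0$ near $0$ for every $d\in\cF$. Thus $x'\overline{y'}/(1-x\bar y)^2$ is real, and polarization gives
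\[
\frac{x'(z)\overline{y'(z_1)}}{\bigl(1-x(z)\overline{y(z_1)}\bigr)^2}=\frac{y'(z)\overline{x'(z_1)}}{\bigl(1-y(z)\overline{x(z_1)}\bigr)^2}.
\]
At $z_1=0$ this reads $x'=y'$. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $\Gamma$ is circular, we can arrange $\sigma(w)=-w$. Then \eqref{eq:circ} gives the formula of \cite{Eic},
\[
L=\frac{2|\lambda|^2}{(\lambda+\bar\lambda)^2},\qquad \lambda=\sqrt{-iw}.
\]
The kernel $(\lambda+\bar\mu)^{-2\beta}$ is positive semidefinite in the right half-plane, being the Laplace transform of a positive measure. So (a) implies (b), and (b) clearly implies (c).

Assume (c). A kernel holomorphic in $w$ and $\bar v$ is determined by its diagonal, so $K^\beta$ is positive semidefinite near some point. Map $\C_+$ onto $\D$, sending this point to $0$. The matrix of Taylor coefficients of $K^\beta$ is then positive semidefinite, and the series converges in all of $\D^2$. Hence $K^\beta$ is positive semidefinite everywhere. By Schur's product theorem, so is $|K|^{2\beta}$. Consequently the $\beta$th power of the cross-ratio \eqref{eq:cross} is positive semidefinite on $I$.

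Put
\[
M(\xi)=|\sigma'(\xi_0)|^{1/2}\frac{\xi-\xi_0}{\xi-\sigma(\xi_0)},\qquad x=M(\xi),\qquad y=\frac1{M(\sigma(\xi))}.
\]
At $\xi_0$ the real functions $x$ and $y$ vanish and have equal positive derivatives. In these variables the cross-ratio is
\[
\frac{(1-x_1y_1)(1-x_2y_2)}{(1-x_1y_2)(1-y_1x_2)} .
\]
So $N$ is positive semidefinite on the curve $\xi\mapsto(x,y)$ near the origin, and $x=y$ there by Lemma \ref{lem:rigid}. This means that near $\xi_0$ the welding coincides with the M\"obius involution $M^{-1}(1/M)$. Since $\xi_0>0$ was arbitrary, $\sigma$ coincides with a single M\"obius involution on $(0,\infty)$. Taking inverses, the same holds on $(-\infty,0)$. By Lemma \ref{lem:weld}, $\Gamma$ is circular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ahlfors}]
We return to the disc and regard $L$ and $\Upsilon=L/(1-|a|^2)$ as functions of $a$. For fixed $t$, the functions $p_a(t)$, $p_a^\sigma(t)$ and $H=p_a(t)+p_a^\sigma(t)$ are positive and harmonic in $a$, and $\int H\,dm=2$. Symmetrizing \eqref{eq:L}, we get
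\[
\log L=\frac12\int\bigl(p_a\log p_a+p_a^\sigma\log p_a^\sigma-H\log H\bigr)\,dm .
\]
If $h=c\Re\frac{1+\varphi}{1-\varphi}$ with $\varphi:\D\to\D$ holomorphic, then
\[
\partial\bar\partial(h\log h)=\frac{|\partial h|^2}{h}=h\,\frac{|\varphi'|^2}{(1-|\varphi|^2)^2}.
\]
For $t\ne\sigma(t)$, take an automorphism $z=z_t(a)$ of $\D$ that sends $t$ and $\sigma(t)$ to $1$ and $-1$. The automorphisms fixing $\pm1$ multiply $(1+z)/(1-z)$ by arbitrary positive constants. So $z_t$ can be chosen, continuously in $t$, such that for some $c_t>0$
\[
p_a(t)=\frac{c_t}2\Re\frac{1+z}{1-z},\qquad p_a^\sigma(t)=\frac{c_t}2\Re\frac{1-z}{1+z},\qquad H=c_t\Re\frac{1+z^2}{1-z^2}.
\]
Moreover $-\partial\bar\partial\log(1-|a|^2)=(1-|a|^2)^{-2}=|z'|^2/(1-|z|^2)^2$. Therefore
\begin{align*}
\partial\bar\partial\log\Upsilon
&=\frac12\int H\,|z'|^2\Bigl(\frac2{(1-|z|^2)^2}-\frac{4|z|^2}{(1-|z|^4)^2}\Bigr)dm\\
&=\int c_t\Bigl|\frac{z'}{1-z^2}\Bigr|^2\Bigl(1+2\sum_{j\ge1}|z^{2j}|^2\Bigr)dm .
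\end{align*}
The right-hand side is the squared norm of a map $\Phi:\D\to L^2(\T;\ell^2)$. This map has holomorphic components and is locally bounded, so it is holomorphic. If $\Psi'=\Phi$, then $\log\Upsilon-\langle\Psi,\Psi\rangle$ is harmonic, say equal to $2\Re f$ with $f$ holomorphic. Hence $\Upsilon^\beta$ is the diagonal of the positive semidefinite kernel
\[
\exp\beta\bigl(f(a)+\overline{f(a_*)}+\langle\Psi(a),\Psi(a_*)\rangle\bigr).
\]
Finally, the only zero of $b'$ in $\Omega$ is a double zero at infinity. So $\sqrt{b'}$ is holomorphic in $\Omega$, and $D=|\sqrt{b'}|^2\,\Upsilon$ is a diagonal as well.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] For an analytic arc, Lemma \ref{lem:approx}(b) gives
\[
\kappa=\limsup_{n\to\infty}\dist_{L^2}(\Theta^nF\circ\sigma,H^2)^{1/n}.
\]
So the rate can be computed from $\sigma$ and $a$ alone.
\item[(ii)] In \cite{BEZ} the limit $L(u_0)$ is written as a value of the reproducing kernel of a weighted Hardy space, with a weight that depends on $u_0$. By Theorem \ref{thm:rigid}, no single space serves all points unless the arc is circular.
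\item[(iii)] Theorem \ref{thm:rate} characterizes analytic arcs by the asymptotics of the polynomials on the arc. We do not know whether exponential convergence of the numbers $\|T_n\|/\capa(\Gamma)^n$ alone forces analyticity. Systems of several arcs, and arcs less smooth than $C^{1+}$, are not treated here.
\end{itemize}
\end{remark}

\end{document}
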